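# Generation time and regularity for completions of Noetherian tensor-triangulated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf T$ be a compactly-rigidly generated tensor-triangulated category that is Noetherian over a graded ring $R$, and let $\mathfrak a\subset R$ be an ideal. We compute the exact generation time of a completed compact object in the category of dualizable $\mathfrak a$-complete objects. It follows that the completed compact objects generate this category whenever the localizations of $\mathsf T^c$ at the maximal ideals containing $\mathfrak a$ are strongly generated. We also find a necessary and sufficient condition for the dualizability test and the representability theorems that Maillard and Šťovíček proved using a strong generator, and show that this condition does not imply thick generation. For finite flat group schemes over a regular ring $S$, thick generation holds if $S$ is locally excellent. In positive characteristic this hypothesis is necessary.

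## 1. Introduction

Localization has been part of tensor-triangular geometry since Balmer's foundational paper [Bal05]. Adic completion is more recent. Following [BIKP24, BS24], one completes a category of compact objects by taking the dualizable objects of a big category of complete objects. This paper studies when the result is generated by the objects one started with, and in how many steps.

### 1.1. The setting and earlier work

Let $\mathsf T$ be a compactly-rigidly generated tensor-triangulated category on which a graded-commutative Noetherian ring $R$ acts through $\operatorname{End}(\mathbb 1)$. An object $x$ is *Noetherian* if $\operatorname{Hom}(c,x)$ is finitely generated over $R$ for all $c\in\mathsf T^c$. Except in Theorem 4(b), we assume that $\mathsf T$ is *Noetherian*, meaning that compact objects are Noetherian. If the converse also holds, $\mathsf T$ is *strictly Noetherian*.

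For a homogeneous ideal $\mathfrak a$, let $\Lambda^{\mathfrak a}$ be the completion functor and $\widehat R_{\mathfrak a}$ the graded completion of $R$. Put
$$\mathsf C_{\mathfrak a}=(\Lambda^{\mathfrak a}\mathsf T)^c,\qquad \mathsf D_{\mathfrak a}=(\Lambda^{\mathfrak a}\mathsf T)^d .$$
Since $\Lambda^{\mathfrak a}\mathsf T\simeq\Gamma_{\mathfrak a}\mathsf T$, our results also apply to torsion objects. We say that *thick generation holds at* $\mathfrak a$ if $\mathsf D_{\mathfrak a}=\operatorname{thick}(\Lambda^{\mathfrak a}\mathsf T^c)$.

Let $\operatorname{thick}^0(g)$ consist of the summands of finite sums of shifts of $g$, and let $\operatorname{thick}^n(g)$ allow $n$ cones. The *generation time* $\operatorname{gt}(g,\mathsf K)$ is the least $n$ with $\mathsf K=\operatorname{thick}^n(g)$, or $\infty$ if there is none. The closest earlier results are the following.

1. Balmer and Sanders [BS24] proved thick generation for derived categories of commutative Noetherian rings.
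2. Benson, Iyengar, Krause and Pevtsova [BIKP24, Proposition 7.7] proved it at the maximal ideal of a local ring, assuming their local regularity condition.
3. Maillard and Šťovíček [MŠ25, Theorems 3 and 4] treated all ideals, assuming $\operatorname{gt}(g,\mathsf T^c)=D<\infty$. Their proof gives $\operatorname{gt}(\Lambda^{\mathfrak a}g,\mathsf D_{\mathfrak a})\le 2D+1$. Under the same assumption they obtain a cohomological test for dualizability and two representability theorems.

Thick generation fails for $K(1)$-local spectra [HS99, §15.1], but that example is not Noetherian.

### 1.2. The generation result

Write $\operatorname{Max}(\mathfrak a)$ for the set of maximal homogeneous ideals containing $\mathfrak a$, and $\mathsf T_{\mathfrak m}$ for the localization of $\mathsf T$ at $\mathfrak m$.

**Theorem 1** (see §3.2). *Let $\mathfrak a\subset R$ be a homogeneous ideal.*

*(a) For every $g\in\mathsf T^c$,*
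$$\operatorname{gt}(\Lambda^{\mathfrak a}g,\mathsf D_{\mathfrak a})=\sup_{\mathfrak m\in\operatorname{Max}(\mathfrak a)}\operatorname{gt}(g_{\mathfrak m},\mathsf T_{\mathfrak m}^c).$$

*(b) Thick generation holds at $\mathfrak a$ if it holds at every $\mathfrak m\in\operatorname{Max}(\mathfrak a)$. This is the case if each $\mathsf T^c_{\mathfrak m}$, $\mathfrak m\in\operatorname{Max}(\mathfrak a)$, is strongly generated.*

Comparing (a) for $\mathfrak a$ and for the zero ideal replaces $2D+1$ by $D$, with equality when $\mathfrak a$ lies in the graded Jacobson radical. In particular, completion never increases Rouquier dimension. Part (b) needs neither a global generator nor a uniform bound, and it contains the thick generation statements in (2) and (3).

The local-to-global argument follows Letz [Let21], who treated bounded derived categories of rings. Testing generation time on a smaller subcategory is in the spirit of Lank and Olander [LO24].

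### 1.3. The representability result

Call $y$ *$\mathfrak a$-nilpotent* if a power of $\mathfrak a$ kills $\operatorname{id}_y$. Call $\mathsf T$ *strictly Noetherian along* $\mathfrak a$ if every $\mathfrak a$-nilpotent Noetherian object is compact. Let $\mathsf{tors}\,R$ denote the category of finitely generated $R$-modules killed by a power of $\mathfrak a$.

**Theorem 2** (see §4). *The following are equivalent:*

*(i) $\mathsf T$ is strictly Noetherian along $\mathfrak a$.*

*(ii) An object $x\in\Lambda^{\mathfrak a}\mathsf T$ is dualizable if and only if $\operatorname{Hom}(c,x)$ is finitely generated over $\widehat R_{\mathfrak a}$ for all $c\in\mathsf T^c$.*

*If $\mathsf C_{\mathfrak a}$ is generated by one object, they are also equivalent to each of the following:*

*(iii) $\operatorname{Hom}$ identifies $\mathsf D_{\mathfrak a}$ with the cohomological functors $\mathsf C_{\mathfrak a}^{\rm op}\to\mathsf{tors}\,R$, and $\mathsf C_{\mathfrak a}^{\rm op}$ with the homological functors $\mathsf D_{\mathfrak a}\to\mathsf{tors}\,R$.*

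*(iv) Every cohomological functor $\mathsf D_{\mathfrak a}^{\rm op}\to\mathsf{mod}\,\widehat R_{\mathfrak a}$ is representable.*

*All four hold if $\mathsf T$ has a compact generator and $\mathsf T^c_{\mathfrak m}$ is strongly generated for each $\mathfrak m\in\operatorname{Max}(\mathfrak a)$.*

Statements (ii) and (iii) are the conclusions of [MŠ25, Theorems 4(b) and 3]. That strict Noetherianity implies (ii) follows already from [MŠ25, Propositions 3.17 and 5.2].

### 1.4. The limits of thick generation

A derived category $\mathsf D(R)$ is strictly Noetherian exactly when $R$ is regular. In view of Theorem 2, one would like thick generation for every strictly Noetherian category. This is false, and it fails already for the categories $\mathsf{Rep}(G,S)$ of [BBIKP23]. We call $S$ *locally excellent* if all its local rings are excellent. For regular $S$ this means that its formal fibres are geometrically regular.

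**Theorem 3** (see §5). *Let $S$ be a regular Noetherian ring.*

*(a) $\mathsf{Rep}(G,S)$ is strictly Noetherian for every finite flat group scheme $G$ over $S$.*

*(b) If $S$ is locally excellent, thick generation holds for every $G$ at every homogeneous ideal of $H^*(G,S)$.*

*(c) If $S$ contains $\mathbb F_p$ and is not locally excellent, thick generation fails at a maximal ideal for some commutative $G$. If $S$ is a discrete valuation ring, this $\mathsf{Rep}(G,S)$ has a compact generator.*

In [MŠ25], the conclusion of (b) is obtained for commutative $G$ and for $S$ of finite type over an excellent ring of dimension at most two.

Our last result shows that excellence is not the only obstruction, and that the Noetherian hypothesis on $\mathsf T$ cannot be dropped from Theorem 1.

**Theorem 4** (see §6). *Thick generation fails:*

*(a) at $(u,t)$, for a strictly Noetherian category over the excellent regular ring $\mathbb C[u][[t]]$;*

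*(b) at $(t)$, for $\mathsf D_{\rm qc}\big((\mathbb A^2_{\mathbb C}\setminus 0)\times\operatorname{Spec}\mathbb C[t]\big)$, whose compact objects are strongly generated.*

We do not know whether thick generation holds when $\mathsf T$ is strictly Noetherian, has a compact generator, *and* $R$ is excellent.

### 1.5. The structure of the article

- Section 2 collects the facts we import and proves two lemmas on completion.
- Sections 3 and 4 prove Theorems 1 and 2.
- Section 5 treats group schemes and proves Theorem 3.
- Section 6 constructs the examples of Theorem 4.

## 2. Preliminaries on completion

### 2.1. Conventions and known facts

Rings, modules, ideals and Hom-groups are graded, and (co)homological functors are graded and $R$-linear. The Koszul object $x/\!\!/\mathfrak a=x\otimes(\mathbb 1/\!\!/\mathfrak a)$ is $\mathfrak a$-nilpotent. Every $\mathfrak a$-nilpotent object $y$ is both torsion and complete, and lies in $\operatorname{thick}(y/\!\!/\mathfrak a)$. We use the following results of [MŠ25].

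**(F1)** $\Lambda^{\mathfrak a}\mathsf T$ is compactly generated, and $\mathsf C_{\mathfrak a}=\mathsf T^c\cap\Gamma_{\mathfrak a}\mathsf T$ is the thick ideal of $\mathsf T^c$ generated by $\mathbb 1/\!\!/\mathfrak a$. A complete object is dualizable if and only if tensoring with it preserves $\mathsf C_{\mathfrak a}$ (Propositions 2.2, 2.15 and 3.4).

**(F2)** An object $y$ is complete if and only if $\operatorname{Hom}(c,y)$ is derived $\mathfrak a$-complete for all compact $c$. The category $\Lambda^{\mathfrak a}\mathsf T$ is canonically $\widehat R_{\mathfrak a}$-linear, and Hom-modules in $\mathsf D_{\mathfrak a}$ are finitely generated over $\widehat R_{\mathfrak a}$ (Theorems 3.14 and 3.22).

**(F3)** The restricted Yoneda functor from $\mathsf D_{\mathfrak a}$ to functors on $\mathsf C_{\mathfrak a}$ is fully faithful (Proposition 4.2).

**(F4)** If $\mathsf T^c$ is strongly generated, then $\mathsf T$ is strictly Noetherian (Proposition 2.21).

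By (F1), a complete object $x$ is dualizable exactly when $x/\!\!/\mathfrak a$ is compact. Hence $\mathsf C_{\mathfrak a}$ consists of the $\mathfrak a$-nilpotent objects of $\mathsf D_{\mathfrak a}$.

The maximal ideals of $\widehat R_{\mathfrak a}$ are the ideals $\mathfrak m\widehat R_{\mathfrak a}$ with $\mathfrak m\in\operatorname{Max}(\mathfrak a)$. For compact $c$ we have $\operatorname{Hom}(c_{\mathfrak m},x_{\mathfrak m})=\operatorname{Hom}(c,x)_{\mathfrak m}$. For $z\in\mathsf T_{\mathfrak m}^c$, the object $z\oplus\Sigma z$ is the localization of a compact object [Nee92].

### 2.2. A limit formula

Let $\mathfrak a\subset\mathfrak b$. Choose $r_1,\dots,r_k\in\mathfrak b$ of even degree generating an ideal with the same radical as $\mathfrak b$. Let $K(r^n)$ be the fibre of $r^n\colon\mathbb 1\to\Sigma^{n|r|}\mathbb 1$. Choose transition maps $K(r^n)\to K(r^{n+1})$ by completing $\operatorname{id}_{\mathbb 1}$ and $r$ to morphisms of triangles. The objects
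$$K_{\mathbf n}=K(r_1^{n_1})\otimes\dots\otimes K(r_k^{n_k})\in\mathsf C_{\mathfrak b}$$
form a direct system with compatible maps to $\mathbb 1$.

The next lemma is the argument of [MŠ25, Proposition 3.26], applied to an arbitrary functor.

**Lemma 2.1.** *If $H\colon\mathsf D_{\mathfrak a}^{\rm op}\to\mathsf{mod}\,\widehat R_{\mathfrak b}$ is cohomological, then $H(x)\to\varprojlim_{\mathbf n}H(x\otimes K_{\mathbf n})$ is bijective for all $x$.*

*Proof.* We may take the limit one index at a time, so it suffices to treat one element $r\in\mathfrak b$. Put $M=H(x)$. Up to shifts there are compatible exact sequences
$$0\to M/r^nM\to H(x\otimes K(r^n))\to\ker(r^n|_M)\to0 .$$
The transition maps on the right are multiplication by $r$. That system is pro-zero because $M$ is Noetherian. So the middle terms have limit $\varprojlim M/r^nM$, which is $M$ because $M$ is finitely generated over $\widehat R_{\mathfrak b}$. ∎

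**Lemma 2.2.** *For $x,y\in\mathsf D_{\mathfrak a}$, the natural map*
$$\operatorname{Hom}(x,y)\otimes_{\widehat R_{\mathfrak a}}\widehat R_{\mathfrak b}\to\operatorname{Hom}(\Lambda^{\mathfrak b}x,\Lambda^{\mathfrak b}y)$$
*is bijective.*

*Proof.* By flatness and (F2), both sides are cohomological functors of $x$ with values in $\mathsf{mod}\,\widehat R_{\mathfrak b}$. If $x\in\mathsf C_{\mathfrak b}$, both equal $\operatorname{Hom}(x,y)$. Since $x\otimes K_{\mathbf n}\in\mathsf C_{\mathfrak b}$ for every $x\in\mathsf D_{\mathfrak a}$, Lemma 2.1 gives the result. ∎

## 3. Generation time under completion

### 3.1. The ideal measuring generation

Let $\mathsf K$ be a triangulated category, linear over a graded-commutative Noetherian ring $Q$, with finitely generated Hom-modules. Fix $g,x\in\mathsf K$. Coning off finitely many generators of $\operatorname{Hom}(g,x_i)$ at each step gives a sequence
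$$x=x_0\xrightarrow{\phi_0}x_1\xrightarrow{\phi_1}\cdots,\qquad \operatorname{Hom}(g,\phi_i)=0,\quad \operatorname{cone}(\phi_i)\in\operatorname{thick}^0(g).$$
Put $\psi_n=\phi_n\cdots\phi_0$. By the octahedral axiom, $\operatorname{cone}(\psi_n)\in\operatorname{thick}^n(g)$. By the ghost lemma [Chr98, §3], $\operatorname{Hom}(z,\psi_n)=0$ for all $z\in\operatorname{thick}^n(g)$.

It follows that a homogeneous $s\in Q$ kills $\psi_n$ if and only if $s\cdot\operatorname{id}_x$ factors through an object of $\operatorname{thick}^n(g)$. So the ideal
$$I_n(g,x)=\operatorname{Ann}_Q(\psi_n)$$
is independent of the choices. It grows when $n$ increases or a summand is added to $g$. It is the unit ideal exactly when $x\in\operatorname{thick}^n(g)$.

**Lemma 3.1.** *Let $Q\to Q'$ be flat. Let $F$ be a $Q$-linear exact functor from $\mathsf K$ to a $Q'$-linear triangulated category, inducing isomorphisms $\operatorname{Hom}(y,z)\otimes_QQ'\cong\operatorname{Hom}(Fy,Fz)$. Then $Fx\in\operatorname{thick}^n(Fg)$ if and only if $I_n(g,x)Q'=Q'$.*

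*Proof.* We have $\operatorname{Hom}(Fg,F\phi_i)=0$ and $\operatorname{cone}(F\phi_i)\in\operatorname{thick}^0(Fg)$. Hence $Fx\in\operatorname{thick}^n(Fg)$ if and only if $F\psi_n=0$. By flatness, the annihilator of $F\psi_n=\psi_n\otimes1$ is $I_n(g,x)Q'$. ∎

**Lemma 3.2.** *If $g\in\mathsf D_{\mathfrak a}$ and $\mathsf C_{\mathfrak a}\subset\operatorname{thick}^n(g)$, then $\mathsf D_{\mathfrak a}=\operatorname{thick}^n(g)$.*

*Proof.* For $x\in\mathsf D_{\mathfrak a}$, construct $\psi_n$ inside $\mathsf D_{\mathfrak a}$, using (F2). Take $\mathfrak b=\mathfrak a$ in §2.2. Each $x\otimes K_{\mathbf n}$ lies in $\operatorname{thick}^n(g)$, so $\psi_n$ vanishes on it. Lemma 2.1 for $H=\operatorname{Hom}(-,x_{n+1})$ gives $\psi_n=0$. ∎

### 3.2. The local-to-global principle

**Proposition 3.3.** *Let $x,g\in\mathsf D_{\mathfrak a}$.*

*(a) $x\in\operatorname{thick}^n(g)$ if and only if $\Lambda^{\mathfrak m}x\in\operatorname{thick}^n(\Lambda^{\mathfrak m}g)$ for all $\mathfrak m\in\operatorname{Max}(\mathfrak a)$.*

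*(b) $x\in\operatorname{thick}(\Lambda^{\mathfrak a}\mathsf T^c)$ if and only if $\Lambda^{\mathfrak m}x\in\operatorname{thick}(\Lambda^{\mathfrak m}\mathsf T^c)$ for all $\mathfrak m\in\operatorname{Max}(\mathfrak a)$.*

*Proof.* By Lemmas 2.2 and 3.1, $\Lambda^{\mathfrak m}x\in\operatorname{thick}^n(\Lambda^{\mathfrak m}g)$ exactly when $I_n(g,x)\not\subset\mathfrak m\widehat R_{\mathfrak a}$. This proves (a).

For (b), the ideals $I_n(\Lambda^{\mathfrak a}c,x)$, with $n\ge0$ and $c\in\mathsf T^c$, form a directed family. The local conditions say that their union lies in no maximal ideal. Equivalently, one of them contains $1$. ∎

*Proof of Theorem 1.* Let $\mathfrak m$ be maximal and $c\in\mathsf T^c$. Apply Lemma 3.1 to localization and to completion, the latter using Lemma 2.2 with $\mathfrak a=0$. This gives
$$c_{\mathfrak m}\in\operatorname{thick}^n(g_{\mathfrak m})\iff I_n(g,c)\not\subset\mathfrak m\iff\Lambda^{\mathfrak m}c\in\operatorname{thick}^n(\Lambda^{\mathfrak m}g).$$
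Every object of $\mathsf T_{\mathfrak m}^c$ is a summand of some $c_{\mathfrak m}$, and $\mathsf C_{\mathfrak m}\subset\Lambda^{\mathfrak m}\mathsf T^c\subset\mathsf D_{\mathfrak m}$. Lemma 3.2 therefore yields
$$\operatorname{gt}(g_{\mathfrak m},\mathsf T^c_{\mathfrak m})=\operatorname{gt}(\Lambda^{\mathfrak m}g,\mathsf D_{\mathfrak m}).\tag{3.4}$$
With Proposition 3.3(a), this proves the inequality $\le$ in (a).

Conversely, suppose $\mathsf D_{\mathfrak a}=\operatorname{thick}^n(\Lambda^{\mathfrak a}g)$ and $\mathfrak m\in\operatorname{Max}(\mathfrak a)$. Applying $\Lambda^{\mathfrak m}$ to $\mathsf C_{\mathfrak m}\subset\mathsf D_{\mathfrak a}$ gives $\mathsf C_{\mathfrak m}\subset\operatorname{thick}^n(\Lambda^{\mathfrak m}g)$. Lemma 3.2 and (3.4) then give $\operatorname{gt}(g_{\mathfrak m},\mathsf T^c_{\mathfrak m})\le n$.

The first claim of (b) is Proposition 3.3(b). If $\mathsf T_{\mathfrak m}^c$ is strongly generated, it has a strong generator of the form $g_{\mathfrak m}$, and (3.4) gives thick generation at $\mathfrak m$. ∎

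Suppose $\mathsf T$ has a compact generator $g$. In [BIKP24], $\mathsf T$ is called *locally regular* if $\operatorname{thick}(\Gamma_{V(\mathfrak p)}g_{\mathfrak p})$ is strongly generated for every prime $\mathfrak p$.

**Corollary 3.5.** *$\mathsf T$ is locally regular if and only if $\mathsf T_{\mathfrak m}^c$ is strongly generated for every maximal ideal $\mathfrak m$.*

*Proof.* Work in $\mathsf T_{\mathfrak p}$, over $R_{\mathfrak p}$. The category $\operatorname{thick}(\Lambda^{\mathfrak p}g_{\mathfrak p})\simeq\operatorname{thick}(\Gamma_{V(\mathfrak p)}g_{\mathfrak p})$ contains all compact torsion objects. By Lemma 3.2 and (3.4), it is strongly generated exactly when $\mathsf T^c_{\mathfrak p}$ is. Finally, strong generation passes from $\mathsf T^c_{\mathfrak m}$ to $\mathsf T^c_{\mathfrak p}$ for $\mathfrak p\subset\mathfrak m$. ∎

## 4. Representability without strong generators

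### 4.1. The equivalences in Theorem 2

*(i)⇒(ii).* The "only if" part of (ii) always holds, by (F2). If all $\operatorname{Hom}(c,x)$ are finitely generated over $\widehat R_{\mathfrak a}$, then $x/\!\!/\mathfrak a$ is Noetherian and $\mathfrak a$-nilpotent. It is therefore compact, so $x$ is dualizable.

*(ii)⇒(i).* An $\mathfrak a$-nilpotent Noetherian object is complete. By (ii) it is dualizable, so it lies in $\mathsf C_{\mathfrak a}$.

Now assume $\mathsf C_{\mathfrak a}=\operatorname{thick}(k)$. The two functors in (iii) are fully faithful by (F3) and Yoneda's lemma. Let (iii′) and (iii″) denote the two assertions of essential surjectivity, in the order stated.

*(i)⇒(iii′).* Let $H\colon\mathsf C_{\mathfrak a}^{\rm op}\to\mathsf{tors}\,R$ be cohomological. We approximate it as in [BV03]. Choose a finite sum $c_1$ of shifts of $k$ and $\xi_1\in H(c_1)$ inducing a surjection $\operatorname{Hom}(k,c_1)\to H(k)$. Given $(c_i,\xi_i)$, cone off finitely many generators of the kernel of $\operatorname{Hom}(k,c_i)\to H(k)$ to obtain $c_i\to c_{i+1}$. By exactness, $\xi_i$ extends to some $\xi_{i+1}\in H(c_{i+1})$.

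Put $x=\Lambda^{\mathfrak a}\operatorname{hocolim}c_i$. The map
$$\operatorname{Hom}(c,x)=\varinjlim\operatorname{Hom}(c,c_i)\to H(c)$$
is bijective for $c=k$, hence for all $c\in\mathsf C_{\mathfrak a}$. For $c\in\mathsf T^c$ we get $\operatorname{Hom}(c,x/\!\!/\mathfrak a)\cong H(c\otimes(\mathbb 1/\!\!/\mathfrak a)^\vee)$. So $x/\!\!/\mathfrak a$ is Noetherian, hence compact, and $x\in\mathsf D_{\mathfrak a}$.

*(iii′)⇒(iv).* Let $H\colon\mathsf D_{\mathfrak a}^{\rm op}\to\mathsf{mod}\,\widehat R_{\mathfrak a}$ be cohomological. Its restriction to $\mathsf C_{\mathfrak a}$ takes values in $\mathsf{tors}\,R$, so it is represented by some $x\in\mathsf D_{\mathfrak a}$. By Lemma 2.1, naturally in $d\in\mathsf D_{\mathfrak a}$,
$$\operatorname{Hom}(d,x)\cong\varprojlim\operatorname{Hom}(d\otimes K_{\mathbf n},x)\cong\varprojlim H(d\otimes K_{\mathbf n})\cong H(d).$$

*(iv)⇒(iii″).* By (iv) and the self-duality of $\mathsf D_{\mathfrak a}$, a homological functor $H\colon\mathsf D_{\mathfrak a}\to\mathsf{tors}\,R$ has the form $\operatorname{Hom}(y,-)$. A power of $\mathfrak a$ kills $\operatorname{End}(y)=H(y)$, so $y\in\mathsf C_{\mathfrak a}$.

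*(iv)⇒(i).* Let $y$ be Noetherian and $\mathfrak a$-nilpotent. For $d\in\mathsf D_{\mathfrak a}$, the object $d\otimes(\mathbb 1/\!\!/\mathfrak a)^\vee$ is compact, so $\operatorname{Hom}(d,y/\!\!/\mathfrak a)$ is finitely generated. As $y\in\operatorname{thick}(y/\!\!/\mathfrak a)$, so is $\operatorname{Hom}(d,y)$. By (iv) there is a map $x\to y$, with $x\in\mathsf D_{\mathfrak a}$, that is bijective on morphisms from $\mathsf C_{\mathfrak a}$. Both objects are complete, so this map is an isomorphism. Hence $y\in\mathsf C_{\mathfrak a}$. ∎

### 4.2. The last assertion of Theorem 2

Let $g$ be a compact generator of $\mathsf T$. Then $g/\!\!/\mathfrak a$ generates $\mathsf C_{\mathfrak a}$, so it suffices to prove (i).

Let $y$ be Noetherian and $\mathfrak a$-nilpotent. For every maximal $\mathfrak m$, the object $y_{\mathfrak m}$ is compact in $\mathsf T_{\mathfrak m}$: it is zero if $\mathfrak m\not\supset\mathfrak a$, and otherwise (F4) applies. Replace $y$ by $y\oplus\Sigma y$. Then for each $\mathfrak m$ there is a map $c\to y$, with $c$ compact, that becomes invertible at $\mathfrak m$.

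The cone $z$ of this map is Noetherian, so some $r\notin\mathfrak m$ kills $\operatorname{Hom}(g,z)$. Hence $L_rc\cong L_ry$, where $L_r$ inverts $r$. It follows that $\operatorname{Hom}(y,L_r\mathbb 1\otimes-)$ preserves coproducts.

The objects $e$ for which $\operatorname{Hom}(y,e\otimes-)$ preserves coproducts form a thick ideal of $\mathsf T$. We have shown that it contains $L_{r_1}\mathbb 1,\dots,L_{r_s}\mathbb 1$ for some $r_i$ generating the unit ideal. Since $\bigotimes_i\Gamma_{(r_i)}\mathbb 1=0$, it contains $\mathbb 1$. Thus $y$ is compact. ∎

## 5. Case study: finite flat group schemes

Let $S$ be a regular Noetherian ring, $G$ a finite flat group scheme over $S$, and $A$ its group algebra. The category $\mathsf T=\mathsf{Rep}(G,S)$ of [BBIKP23] has $\mathsf T^c=\mathsf D^b(\mathsf{mod}\,A)$. It is Noetherian over $R=H^*(G,S)$ by [vdK23].

Put $R^+=H^{>0}(G,S)$. The canonical functor $q\colon\mathsf T\to\mathsf D(\mathsf{Mod}\,A)$ preserves coproducts and is the inclusion on $\mathsf T^c$. Let $\iota$ be its right adjoint. We have $\operatorname{Hom}(A,x)=H^*(qx)$, and $R^+$ kills this module.

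### 5.1. The completed categories

**Lemma 5.1.** *The functor $\iota$ is fully faithful, and $x\cong\iota qx$ for every $R^+$-complete $x$.*

*Proof.* First, $\mathsf C_{R^+}=\operatorname{thick}(A)$. Indeed, $A$ is $R^+$-nilpotent. Conversely, if $c\in\mathsf C_{R^+}$, then $\operatorname{Hom}(c,c')$ is bounded for every compact $c'$. Taking simple modules for $c'$ shows that $c$ is perfect at each maximal ideal of $S$, and hence perfect.

So $q$ kills the $R^+$-local objects, and $\iota$ takes values in $R^+$-complete objects. The unit and the counit of the adjunction become bijective after applying $\operatorname{Hom}(A,-)$. Since $A$ generates both $\mathsf D(\mathsf{Mod}\,A)$ and $\Lambda^{R^+}\mathsf T$, the lemma follows. ∎

*Proof of Theorem 3(a).* Let $x$ be Noetherian. The modules $\operatorname{Hom}(c,x)$ are bounded below, hence $R^+$-complete, so $x$ is $R^+$-complete by (F2). Moreover $H^*(qx)$ is finitely generated over $R/R^+=S$. Thus $qx\cong qc$ for a compact $c$. This $c$ is also Noetherian, hence complete, and $x\cong\iota qx\cong\iota qc\cong c$. ∎

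The maximal ideals of $R$ are $\mathfrak m=\mathfrak n+R^+$, with $\mathfrak n\subset S$ maximal. Fix one. Let $\widehat S$ be the $\mathfrak n$-adic completion of $S$, and write $\widehat M=M\otimes_S\widehat S$. Then $\widehat R_{\mathfrak m}=R\otimes_S\widehat S=H^*(G,\widehat S)$.

**Proposition 5.2.** *Restriction of scalars followed by $\iota$ is an equivalence $\Phi\colon\mathsf D^b(\mathsf{mod}\,\widehat A)\to\mathsf D_{\mathfrak m}$, and $\Phi(\widehat c)\cong\Lambda^{\mathfrak m}c$ for $c\in\mathsf T^c$.*

*Proof.* The module $\operatorname{Hom}(c,\Phi N)=\operatorname{Hom}_{\widehat A}(\widehat c,N)$ is finitely generated over $\widehat R_{\mathfrak m}$, by [vdK23] applied over the regular ring $\widehat S$. So $\Phi N$ is complete by (F2), and dualizable by Theorems 3(a) and 2. The map $c\to\Phi\widehat c$ is bijective on morphisms from $\mathsf C_{\mathfrak m}$, so it is the completion map.

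The map $N\otimes_S\widehat S\to N$ becomes invertible after tensoring with the Koszul complex on $\mathfrak n$. Objects of $\mathsf D^b(\mathsf{mod}\,\widehat A)$ are derived $\mathfrak n$-complete. Hence restriction of scalars is fully faithful on them, and so is $\Phi$.

Finally, let $x\in\mathsf D_{\mathfrak m}$. Then $x\cong\iota qx$, and $H^*(qx)$ is finitely generated over $\widehat S$ by (F2). So $qx$ has finitely many nonzero cohomology modules, each a finitely generated $\widehat A$-module. Truncation triangles put $qx$ in the image of restriction. ∎

Thick generation at $\mathfrak m$ therefore says that
$$\mathsf E:=\operatorname{thick}\{\widehat M: M\in\mathsf{mod}\,A\}$$
is all of $\mathsf D^b(\mathsf{mod}\,\widehat A)$.

### 5.2. Excellence is sufficient

*Proof of Theorem 3(b).* By Theorem 1(b), it suffices to treat a maximal ideal. We use a Noetherian induction of the kind found in [IT19].

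Suppose that some finitely generated $\widehat A$-module lies outside $\mathsf E$. Choose a two-sided ideal $J\subset A$ maximal among those that kill such a module, say $N$. Then $J$ is prime. Otherwise $J_1J_2\subset J$ for strictly larger ideals $J_1,J_2$, and both $J_2N$ and $N/J_2N$ would lie in $\mathsf E$.

Put $B=A/J$ and $\mathfrak p=J\cap S$. The ring $B_{\mathfrak p}$ is central simple over a finite extension $Z$ of the residue field $k(\mathfrak p)$. By excellence, $Z\otimes_S\widehat S$ is regular, and it has finite Krull dimension. The ring $\widehat B\otimes_SS_{\mathfrak p}$ is an Azumaya algebra over it, so has finite global dimension.

Hence a sufficiently high syzygy $N'$ of $N$ over $\widehat B$ becomes projective after inverting $S\setminus\mathfrak p$. For some $s\in S\setminus\mathfrak p$, multiplication by $s$ on $N'$ then factors through a finite free $\widehat B$-module. Since $\widehat B\in\mathsf E$, this map is zero in $\mathsf D^b(\mathsf{mod}\,\widehat A)/\mathsf E$. It is also invertible there, because its kernel and cokernel are killed by $J+sA\supsetneq J$. So $N'\in\mathsf E$, and then $N\in\mathsf E$, a contradiction. ∎

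### 5.3. Excellence is necessary in characteristic $p$

Differentials are taken over $\mathbb F_p$. For a regular local $\mathbb F_p$-algebra $(B,\mathfrak b,\kappa)$ there is an exact sequence [Mat86, §25]
$$0\to\mathfrak b/\mathfrak b^2\to\Omega_B\otimes\kappa\to\Omega_\kappa\to0 .$$
So elements of $\mathfrak b$ are part of a regular system of parameters exactly when their differentials are linearly independent.

Given $s_1,\dots,s_n\in B$, apply this to $B[x_1,\dots,x_n]$, localized at the unique prime over $\mathfrak b$ containing all $x_i^p-s_i$. Since $d(x_i^p-s_i)=-ds_i$, we obtain:

$(*)$ *The local ring $B[\sqrt[p]{s}]:=B[x_1,\dots,x_n]/(x_i^p-s_i)$ is regular if and only if $ds_1,\dots,ds_n$ are linearly independent in $\Omega_B\otimes\kappa$.*

*Proof of Theorem 3(c).* There are a maximal ideal $\mathfrak n$ and a prime $\mathfrak P\subset\widehat S$ over $\mathfrak p\subset S$ such that $F=\widehat S_{\mathfrak P}/\mathfrak p\widehat S_{\mathfrak P}$ is not geometrically regular over $k(\mathfrak p)$. Geometric regularity can be tested on finite subextensions of $k(\mathfrak p)^{1/p}$ [EGA, $0_{\rm IV}$, 22.5.8]. So there are $p$-independent elements $a_1,\dots,a_e\in k(\mathfrak p)$, with $e\ge0$, such that $F[x_1,\dots,x_e]/(x_i^p-a_i)$ is singular.

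After multiplying by $p$-th powers, lift them to $s_1,\dots,s_e\in S$. Let $y_1,\dots,y_h\in S$ be a regular system of parameters of $S_{\mathfrak p}$. Put $s_{e+j}=1+y_j$ and $n=e+h$. All $s_i$ are units at $\mathfrak p$, and the $ds_i$ are independent in $\Omega_S\otimes k(\mathfrak p)$.

They are dependent in $\Omega_{\widehat S}\otimes k(\mathfrak P)$. Otherwise the $y_j$ and the $x_i^p-s_i$ with $i\le e$ would be part of a regular system of parameters in the corresponding localization of $\widehat S_{\mathfrak P}[x_1,\dots,x_e]$. That would make $F[x_1,\dots,x_e]/(x_i^p-a_i)$ regular. By $(*)$, therefore, $S_{\mathfrak p}[\sqrt[p]{s}]$ is regular and $\widehat S_{\mathfrak P}[\sqrt[p]{s}]$ is singular.

Now define
$$A=S[x_1,\dots,x_n]\big/\big(x_i^{p^2}-s_i^{p-1}x_i^p\big),$$
with all $x_i$ primitive. The relations are additive polynomials, so $A$ is a finite free commutative and cocommutative Hopf algebra. It is thus the group algebra of a commutative finite flat group scheme $G$.

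The $i$-th relation factors as $\prod_{\lambda\in\mathbb F_p}(x_i^p-\lambda s_i)$, and the factors are pairwise comaximal over $S_{\mathfrak p}$. Hence $S_{\mathfrak p}[\sqrt[p]{s}]=A_{\mathfrak q}$ and $\widehat S_{\mathfrak P}[\sqrt[p]{s}]=\widehat A_{\mathfrak Q}$ for primes $\mathfrak Q$ over $\mathfrak q$. As $A_{\mathfrak q}$ is regular, every object of $\mathsf E$ is perfect at $\mathfrak Q$. The module $\widehat A/\mathfrak Q$ is not, so thick generation fails.

If $S$ is a discrete valuation ring, then $A$ has finitely many primes $\mathfrak q'$, and $\bigoplus A/\mathfrak q'$ generates $\mathsf T^c$. ∎

**Example 5.3.** Take a unit $b\in\mathbb F_2[[t]]$ transcendental over $\mathbb F_2(t)$. Let $S=\mathbb F_2[[t]]\cap\mathbb F_2(t,b^2)$, the classical non-excellent discrete valuation ring. Then $A=S[x]/(x^4-b^2x^2)$ gives a counterexample with $G$ of order four. Here $\mathsf T$ is strictly Noetherian and has a compact generator. By Theorem 1 and Corollary 3.5, it is not locally regular.

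## 6. Two geometric counterexamples

### 6.1. A non-algebraic elliptic fibration

We prove Theorem 4(a). The use of a non-algebraic surface is suggested by [BV03]. The ring $R=\mathbb C[u][[t]]$ is excellent by [Val76].

Let $E$ and $C$ be complex elliptic curves, and let $\partial$ be a nonzero vector field on $E$. Cover $C$ by affine opens $U,V$ and put $W=U\cap V$. Choose $\eta\in\mathcal O(W)$ representing a nonzero class in $H^1(C,\mathcal O)$. Set $B_U=\mathcal O(U)[u][[t]]$, and define $B_V,B_W$ likewise.

Lift the tangent vector $t\eta\partial\in E(B_W/t^2)$ to a point $\tau\in E(B_W)$. Glue $E_{B_U/t^n}$ and $E_{B_V/t^n}$ along translation by $\tau$. This gives smooth proper schemes $Y_n$ over $R/t^n$, with $Y_1=E\times C\times\mathbb A^1$.

Let $\mathsf K=\varprojlim\operatorname{Perf}(Y_n)$, formed in symmetric monoidal stable ∞-categories, and let $\mathsf T=\operatorname{Ind}\mathsf K$. Zariski descent and Grothendieck's existence theorem for perfect complexes [Lur18, §8.5] give
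$$\mathsf K\simeq\operatorname{Perf}(E_{B_U})\times_{\operatorname{Perf}(E_{B_W})}\operatorname{Perf}(E_{B_V}).$$
These schemes are regular and the gluing maps are flat. So $\mathsf K$ has a bounded t-structure whose heart $\mathsf A$ consists of glued coherent sheaves. It contains $\operatorname{coh}Y_n$ for every $n$.

**Step 1: $\mathsf T$ is strictly Noetherian.** Let $i_n^*\colon\mathsf T\to\mathsf D_{\rm qc}(Y_n)$ extend the projection, and let $i_{n*}$ be its right adjoint. Flatness and the projection formula give $i_{n*}i_n^*x\cong x/\!\!/t^n$.

For $c,c'\in\mathsf K$, the module $\operatorname{Hom}(c,c')$ is derived $t$-complete. Its reduction modulo $t$ embeds in the finite $\mathbb C[u]$-module $\operatorname{Hom}(i_1^*c,i_1^*c')$. By the derived Nakayama lemma, $\mathsf T$ is Noetherian.

Let $x$ be Noetherian. View a line bundle $\mathcal L$ on $Y_1$ as an object $c\in\mathsf A$. Then $i_1^*c$ is the fibre of a map $\mathcal L\to\Sigma^2\mathcal L$. This map is nilpotent, so $\mathcal L\in\operatorname{thick}(i_1^*c)$. As $\operatorname{Hom}(i_1^*c,i_1^*x)=\operatorname{Hom}(c,x/\!\!/t)$ is finitely generated, so is $\operatorname{Hom}(\mathcal L,i_1^*x)$.

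The category $\operatorname{Perf}(Y_1)$ is generated by line bundles and is strongly generated [BV03]. By (F4), $i_1^*x$ is perfect, and hence so is each $i_n^*x$. These complexes define an object $c'\in\mathsf K$. Both $x$ and $c'$ are $t$-complete by (F2), so $x\cong\varprojlim i_{n*}i_n^*x\cong c'$.

**Step 2: with $L=\operatorname{Frac}B_U$, every $M\in\mathsf A$ restricts to a semistable bundle $M_L$ of degree zero on $E_L$.** The line bundle $\det(i_1^*M)$ lifts to $Y_2$. The obstruction to lifting is the cup product of its first Chern class with the Kodaira–Spencer class $\eta\otimes\partial$ [Ser06, §3.3]. By the Künneth formula, this is a nonzero class multiplied by the degree of the bundle along $E$. So that degree is zero. Euler characteristics are constant over $\operatorname{Spec}B_U$, whence $\deg M_L=0$.

On each chart, take the subsheaf of $M$ generated by global sections. By flat base change these glue to a subobject $M'\subset M$ in $\mathsf A$. The sheaf $M'_L$ is globally generated of degree zero, so it is a trivial bundle. It contains the torsion of $M_L$, so $M_L$ is a bundle.

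Suppose $M_L$ had a subbundle $N$ of rank $r$ and positive degree. Then $(\det N)^{\otimes2}$ would be a globally generated line bundle of positive degree inside $(M^{\otimes 2r})_L$. It would lie in the trivial bundle $(M^{\otimes2r})'_L$, which is impossible.

**Step 3: a dualizable object that is not generated.** Put $\mathfrak m=(u,t)$, so that $\widehat R:=\widehat R_{\mathfrak m}=\mathbb C[[u,t]]$. Choose a nonempty affine open $U'\subset E$. Send local parameters at points of $U$ and $U'$ to elements of $u\mathbb C[[u]]$ that are algebraically independent over $\mathbb C(u)$. This defines an injection $\mathcal O(U\times U')[u]\to\mathbb C[[u]]$.

We obtain an embedding $B_U\subset\widehat R$ and a point of $E(\widehat R)$ transcendental over $L$. Let $\mathcal P$ be the corresponding degree-zero line bundle on $E_{\widehat R}$. Let $f^*\colon\mathsf T\to\mathsf D_{\rm qc}(E_{\widehat R})$ extend the pullback from the $U$-chart, let $f_*$ be its right adjoint, and put $z=f_*\mathcal P$.

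For compact $c$, the module $\operatorname{Hom}(c,z)=\operatorname{Hom}(f^*c,\mathcal P)$ is finitely generated over $\widehat R$. By (F2), Step 1 and Theorem 2, $z\in\mathsf D_{\mathfrak m}$.

Over $\overline L$, each $M_L$ is an iterated extension of degree-zero line bundles, by Step 2 and [Ati57]. None of these is generically isomorphic to $\mathcal P$. Hence $\operatorname{Hom}(c,z)$ is a torsion $\widehat R$-module for every compact $c$.

If $z$ were in $\operatorname{thick}(\Lambda^{\mathfrak m}\mathsf T^c)$, then $\operatorname{End}(z)$ would be torsion as well. A single nonzero $r\in\widehat R$ would then kill all the modules $\operatorname{Hom}(c,z)$. Take for $c$ a coherent sheaf on $Y_n$ extending the structure sheaf of the zero section of $E_{B_U/t^n}$. Then $\operatorname{Hom}(c,z)$ is a shift of $\widehat R/t^n$. So $r\in\bigcap_nt^n\widehat R=0$, a contradiction. ∎

### 6.2. Strong generation without the Noetherian hypothesis

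We prove Theorem 4(b), using the classical failure of algebraization for formal line bundles. Let $X=(\mathbb A^2\setminus0)\times\mathbb A^1$, with coordinates $x,y,t$, and let $R=\mathbb C[x,y,t]$. Since $X$ is smooth and quasi-affine, $\mathcal O$ strongly generates $\operatorname{Perf}(X)$ [BV03].

By [BS24] and Zariski descent, $\mathsf D_{(t)}$ is obtained by gluing perfect complexes over $\mathbb C[x^{\pm1},y][[t]]$ and $\mathbb C[x,y^{\pm1}][[t]]$. As before, it has a bounded t-structure with a heart $\mathsf A$ of glued finitely generated modules. In $\mathsf A$ we have $\operatorname{End}(\mathcal O)=B:=\mathbb C[x,y][[t]]$.

Let $\mathcal N\in\mathsf A$ be the line bundle with transition function $e^s$, where $s=t/xy$. A section of $\mathcal N$ is a pair $(f,g)$ of functions on the two charts with $f=e^sg$. Give $x,y,t$ the degrees $(1,0),(0,1),(1,1)$. The components of $f$ and $g$ of degree $(a,b)$ are $x^ay^b$ times *polynomials* in $s$. Since $e^s$ is not rational, they vanish. Thus $\operatorname{Hom}_{\mathsf A}(\mathcal O,\mathcal N)=0$.

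Let $\mathsf A'$ be the abelian category obtained from $\mathsf A$ by inverting the nonzero elements of $B$. There $\operatorname{End}(\mathcal O)$ is a field. So the objects with a finite filtration by copies of $\mathcal O$ are closed under kernels, cokernels and extensions [Rin76, 1.2]. Consequently, the cohomology objects of anything in $\operatorname{thick}(\mathcal O)$ have such filtrations in $\mathsf A'$.

The object $\mathcal N$ is nonzero in $\mathsf A'$ and receives no nonzero map from $\mathcal O$. Hence $\mathcal N\notin\operatorname{thick}(\mathcal O)=\operatorname{thick}(\Lambda^{(t)}\mathsf T^c)$. ∎
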